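\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\pairs}{pairs}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Covering the cube by Hamming balls in different bases via discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that $\F_2^n$ cannot be covered by $K$ Hamming balls of radius $n/2-s$, each taken in its own basis, once $s$ exceeds a constant depending only on $K$. This settles the Hamming ball case of a problem of Green; it was known for $K\le 3$.
For radius $n/2-C\sqrt n$ we show that $n^{1/9-o(1)}$ balls are necessary, and we use Hadamard matrices to show that $O(n/\ln n)$ balls are enough. With a common basis $\Omega(n)$ balls are needed.
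\end{abstract}

\section{Introduction}

Let $\wt(x)$ be the Hamming weight of $x\in\F_2^n$. By a \textit{Hamming ball} of radius $r$ we mean a set
\[
\{x\in\F_2^n \ | \ \wt(Lx+v)\le r\},
\]
where $v\in\F_2^n$ and $L$ is an invertible linear map, that is, a choice of basis. Denote by $b(n,s)$ the least number of balls of radius $n/2-s$ that cover $\F_2^n$, where every ball may have its own $L$. Denote by $b_0(n,s)$ the same quantity when all the balls use the same $L$.

For $s=C\sqrt n$ these balls are the finite field version of Ruzsa's niveau sets~\cite{ruzsa}. Such a ball $A$ has constant density, but $A+A$ contains no coset of codimension less than $2s$. Green~\cite[Problem~53]{green} asked whether in every partition $\F_2^n=A_1\cup\dots\cup A_K$ some $A_i+A_i$ contains a coset of codimension $O_K(1)$. He pointed out a special case: one has to rule out coverings by a few Hamming balls in different bases.

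With a common basis the covering problem is a question about discrepancy. This is the idea of Balogh, Cherkashin and Kiselev~\cite{bck}, who applied it to the middle layers of the cube in order to color generalized Kneser graphs. The rows of a Hadamard matrix have high discrepancy and so give a covering, while Spencer's theorem~\cite{spencer} shows that no covering is much smaller. On the whole cube these arguments give $b_0(n,s)=O(s^2)$ for $1\le s\le\sqrt n/4$, and $b_0(n,s)=\Omega(s^2)$ for all $s\ge1$.

For different bases the best previous result is the following theorem of Jaber and Kumar~\cite{jk}. Its proof relies on a lemma of Enomoto, Frankl, Ito and Nomura~\cite{efin}.

\begin{theorem}
\label{known}
Let $n$ be large and $s>7$. If two Hamming balls of radius $n/2-s$ and a set $S$ cover $\F_2^n$, then $S+S=\F_2^n$. In particular, $b(n,s)\ge4$.
\end{theorem}

Jaber and Kumar leave open the case of four or more balls. They also ask for the order of $b(n,s)$ when $s$ is proportional to $\sqrt n$, and note that no covering with $o(n)$ balls is known there.

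Our main theorem settles the first question for every number of balls. For the second question it gives polynomial lower and sublinear upper bounds, although not the exact order.

\begin{theorem}
\label{main}
\leavevmode
\begin{itemize}
\item[(i)] For every $K$ there is $s_0(K)$ such that for all $n$ and all $s\ge s_0(K)$
\[
b(n,s)>K.
\]
\item[(ii)] For every $C>0$ there are $C_1,C_2>0$ such that for all large $n$
\[
C_1\frac{n^{1/9}}{(\ln n)^{7/9}}\le b\left(n,C\sqrt n\right)\le C_2\frac{n}{\ln n}.
\]
\end{itemize}
\end{theorem}

Since $b_0(n,C\sqrt n)=\Omega(n)$, part (ii) shows that a change of basis really saves balls.

The second result is about sumsets. Call a set \textit{symmetric} if it has the form $\{x \ | \ \wt(Lx+v)\in J\}$ with $L$ invertible, $v\in\F_2^n$ and $J\subset\{0,\dots,n\}$.

\begin{theorem}
\label{additive}
\leavevmode
\begin{itemize}
\item[(i)] If $\F_2^n$ is covered by symmetric sets $A_1,\dots,A_K$, each in its own basis, then some $A_i+A_i$ contains a subspace of codimension $O_K(1)$.
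\item[(ii)] If $K$ Hamming balls of radius $n/2-s_0(2K)$ and a set $S$ cover $\F_2^n$, then $S+S=\F_2^n$.
\end{itemize}
\end{theorem}

Section~\ref{lower} carries the correspondence between coverings and discrepancy over to several bases, develops the main estimate, and proves the lower bound in Theorem~\ref{main}~(ii). Section~\ref{upper} contains the construction for the upper bound. Theorem~\ref{main}~(i) is proved in Section~\ref{constant} and Theorem~\ref{additive} in Section~\ref{application}. The last section lists what remains open.

\section{Lower bound in Theorem~\ref{main}~(ii)}
\label{lower}

Let $V$ be a finite vector space over $\F_2$, and let $V^*$ be the group of homomorphisms $x\colon V\to\{\pm1\}$. A \textit{$K$-system} on $V$ is a finite family of \textit{members}. Each member $a$ has a vector $\gamma_a\in V$ and a coefficient $c_a\in\{\pm e_1,\dots,\pm e_K\}\subset\R^K$, and for each $i$ the vectors of the members with $c_a=\pm e_i$ are linearly independent. We write $N$ for the number of members and put
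\[
F(x)=\sum_a c_a\,x(\gamma_a),\qquad x\in V^*.
\]
The \textit{discrepancy} of the system is $\min_x\|F(x)\|_\infty$. If the same basis is used for every $i$, this is the usual discrepancy of a $\pm1$ matrix with $K$ rows. The next lemma is the counterpart of~\cite[Lemma~1]{bck}.

\begin{lemma}
\label{back}
If $K$ Hamming balls of radius $n/2-s$ cover $\F_2^n$, then there is a $K$-system with $N=Kn$ and discrepancy at least $2s$.
\end{lemma}

\begin{proof}
Let $V$ be the space of linear forms on $\F_2^n$, so that $V^*$ is identified with $\F_2^n$. If the $i$-th ball is given by $L$ and $v$, take the rows of $L$ as vectors, the $j$-th row having coefficient $(-1)^{v_j}e_i$. Then $F_i(x)=n-2\wt(Lx+v)$, and the ball is the set where $F_i\ge2s$.
\end{proof}

We say that a member $a$ lies in a subspace $H\subset V$ if $\gamma_a\in H$. By linear independence,
\begin{equation}
\label{density}
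\mbox{a subspace $H$ contains at most $K\dim H$ members.}
\end{equation}
The members outside $H$ split into \textit{$H$-classes} according to the coset $\gamma_a+H$. For a class $Q$ denote this coset by $\gamma_Q\in V/H$. Fix $u\in H^*$ and an extension $x_0\in V^*$ of $u$. The extensions of $u$ are the products $x_0y$ with $y\in(V/H)^*$, and
\begin{equation}
\label{split}
F(x_0y)=m+F'(y),\qquad m=\sum_{\gamma_a\in H}c_a\,u(\gamma_a),\qquad F'(y)=\sum_Q c_Q\,y(\gamma_Q),
\end{equation}
where $c_Q=\sum_{a\in Q}c_a\,x_0(\gamma_a)$ is the \textit{coefficient of the class}. Up to sign it depends only on $u$, and $\|c_Q\|_1\le|Q|$.

For uniform $y$ the signs $y(\gamma_Q)$ are pairwise independent. Our plan is to find a small $H$ for which they behave like fully independent signs. Removing correlations by fixing a random set of variables is known as pinning; see~\cite{montanari}, and~\cite{acgm} for linear equations. We need a version that controls relations of all lengths at once.

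Give each member an independent Poisson clock of rate 1. Let $\omega(I)$ be the set of members whose clocks ring during a time interval $I$, and let $\omega_t=\omega((0,t])$. Write $\langle\omega\rangle$ for the span of the vectors of the members in $\omega$. For $\delta\in V$, and for a member $a$ in an $H$-class $Q$, put
\[
q_H(\delta,t)=\Prob\bigl(\delta\in H+\langle\omega_t\rangle\bigr),\qquad
r_a(t)=\Prob\bigl(\gamma_a\in H+\langle\omega_t\setminus Q\rangle\bigr).
\]
For members in $H$ put $r_a=0$.

\begin{lemma}
\label{pinning}
Let $0<p\le\lambda$, and let $U$ be a subspace of $V$. There is a subspace $H\supset U$ with $\dim H\le\dim U+4\lambda N$ such that every $H$-class has at most $1/\lambda$ members, and for all $0<t\le p$ and $\delta\notin H$
\[
q_H(\delta,t)\le\frac{2t}{\lambda},\qquad \sum_a r_a(t)\le\frac{80Npt}{\lambda^2}.
\]
\end{lemma}

\begin{proof}
Let $\pi(t)$ be the probability that $\omega_t$ has some increasing property, and suppose that $\pi(t_0)\le1/2$. For $t\le t_0$ and $k=\lfloor t_0/t\rfloor$, the set $\omega_{t_0}$ contains $k$ independent copies of $\omega_t$. So $e^{-k\pi(t)}\ge(1-\pi(t))^k\ge1-\pi(t_0)\ge e^{-2\pi(t_0)}$, which gives
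\begin{equation}
\label{linear}
\pi(t)\le\frac{4t}{t_0}\,\pi(t_0).
\end{equation}
Call $H$ \textit{closed} if $q_H(\delta,\lambda)<1/2$ for all $\delta\notin H$. In this case $q_H(\delta,t)\le2t/\lambda$ for $t\le\lambda$ by~\eqref{linear}. Moreover, every class satisfies $e^{-\lambda|Q|}>1/2$, and hence $|Q|\le1/\lambda$.

To \textit{close} a subspace $H$, we add to it vectors $\delta\notin H$ with $q_H(\delta,\lambda)\ge1/2$, one at a time and by a fixed rule, for as long as possible. Consider
\[
\Psi(H)=\E\dim\bigl(H+\langle\omega_\lambda\rangle\bigr)-\dim H\in[0,\lambda N].
\]
Adding any $\delta\notin H$ decreases $\Psi$ by exactly $q_H(\delta,\lambda)$. Thus an increasing chain of subspaces includes at most $2\lambda N$ closing steps in total.

Now run the clocks. Obtain $H_0$ by closing $U$. Whenever the clock of a member $b$ rings, add $\gamma_b$ to the current subspace and close the result. This gives an increasing family of closed subspaces $H_t$. Let $T$ be uniform in $[0,\lambda]$ and independent of the clocks. We will take $H=H_T$.

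Fix a member $a$. Let $\mathcal E$ be the event that $\gamma_a\notin H_T$, that no member of the $H_T$-class of $a$ rings in $(T,T+p]$, and that
\[
\gamma_a\in H_T+\langle\omega((T,T+p])\rangle.
\]
Given $T$ and the clocks up to time $T$, the probability of $\mathcal E$ is at least $r_a(p)/2$, where $r_a$ is computed for $H_T$. Indeed, the class is silent with probability $e^{-p|Q|}>1/2$, independently of the other clocks. We claim that $\Prob(\mathcal E)\le5p^2/\lambda^2$.

Let $\tau$ be the first time with $\gamma_a\in H_\tau$. On $\mathcal E$ we have $T<\tau\le T+p$. Let $b$ be the member that rings at time $\tau$, and let $H_{\tau-}$ be the subspace just before that.

Suppose first that $\gamma_a+\gamma_b\notin H_{\tau-}$. On $\mathcal E$ one of the vectors $\gamma_a$, $\gamma_a+\gamma_b$ lies in $H_{\tau-}+\langle\omega((\tau,\tau+p])\rangle$. Both are outside the closed subspace $H_{\tau-}$, so by the strong Markov property this has probability at most $4p/\lambda$. Given all the clocks, $T\in[\tau-p,\tau)$ with probability at most $p/\lambda$. This case contributes at most $4p^2/\lambda^2$.

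Suppose next that $\gamma_a+\gamma_b\in H_{\tau-}$. For any member $b'$ let $J_{b'}$ be the first time when $\gamma_a+\gamma_{b'}$ belongs to the current subspace. At most $1/\lambda$ members satisfy $J_{b'}<\tau$, because they all lie in one class of a closed subspace. On $\mathcal E$ the member $b$ is not in the $H_T$-class of $a$, so $T<J_b<\tau\le T+p$. Hence $b$ rings in $(J_b,J_b+p]$, and $T\in[J_b-p,J_b)$. The event $J_{b'}<\tau$ is decided at the stopping time $J_{b'}$. So this case contributes at most
\[
\sum_{b'}\Prob(J_{b'}<\tau)\cdot p\cdot\frac p\lambda\le\frac{p^2}{\lambda^2},
\]
and the claim follows.

Thus $\E\sum_ar_a(p)\le10Np^2/\lambda^2$. The expected number of rings up to time $T$ is $\lambda N/2$. By Markov's inequality there is an outcome with at most $2\lambda N$ rings and with $\sum_ar_a(p)\le20Np^2/\lambda^2$. For this outcome $\dim H_T\le\dim U+4\lambda N$. Finally, $r_a(p)\le q_{H_T}(\gamma_a,\lambda)<1/2$ for members outside $H_T$, so~\eqref{linear} with $t_0=p$ gives the bound on $\sum_ar_a(t)$.
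\end{proof}

The following lemma is our main estimate. Its proof uses the random cluster representation of Fortuin and Kasteleyn~\cite{fk} together with Harris's inequality~\cite{harris}: an increasing and a decreasing function of independent bits have nonpositive covariance. A related comparison between weight enumerators and ranks of random subsets is due to Samorodnitsky~\cite{sam}.

\begin{lemma}
\label{estimate}
Let $H$ be as in Lemma~\ref{pinning}, let $0\le t\le p/4$, and let $z_Q$ be complex numbers with $|z_Q|\le t|Q|$. Put
\[
\Pi=\prod_Q\cosh z_Q,\qquad R=\exp\left(\frac{320Npt^2}{\lambda^2}\right).
\]
Then for uniform $y\in(V/H)^*$ and every nonzero $\delta\in V/H$
\[
\Bigl|\E\, e^{\sum_Q z_Qy(\gamma_Q)}-\Pi\Bigr|\le|\Pi|\,(R-1),\qquad
\Bigl|\E\, y(\delta)\,e^{\sum_Q z_Qy(\gamma_Q)}\Bigr|\le|\Pi|\,\frac{8t}{\lambda}\,R.
\]
\end{lemma}

\begin{proof}
For $\tau\ge0$ and any $\delta\in V/H$ define
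\[
S_\delta(\tau)=\E\,y(\delta)\prod_Q\bigl(1+y(\gamma_Q)\tanh(\tau|Q|)\bigr).
\]
This is the sum of $\prod_{Q\in\mathcal R}\tanh(\tau|Q|)$ over the sets $\mathcal R$ of classes with $\sum_{Q\in\mathcal R}\gamma_Q=\delta$. Since $t|Q|\le1/4$, we have $|\tanh z_Q|\le\tan(t|Q|)\le\tanh(2t|Q|)$. Expanding $e^{\pm z}=\cosh z\,(1\pm\tanh z)$, we see that the two left-hand sides are at most $|\Pi|(S_0(2t)-1)$ and $|\Pi|S_\delta(2t)$ respectively.

As a function of $\sigma=\pm1$, the factor $1+\sigma\tanh\beta$ is proportional to $e^{-2\beta}+(1-e^{-2\beta})\mathbf 1_{\sigma=1}$. Also, a class $Q$ meets $\omega_{2\tau}$ with probability $1-e^{-2\tau|Q|}$. Let $\Omega$ be the image of $\langle\omega_{2\tau}\rangle$ in $V/H$. It follows that, up to a positive factor independent of $\delta$,
\[
S_\delta(\tau)\quad\mbox{equals}\quad\E\left[2^{-\dim\Omega}\,\mathbf 1_{\delta\in\Omega}\right].
\]
The first factor is decreasing in $\omega_{2\tau}$ and the second is increasing. By Harris's inequality
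\begin{equation}
\label{harris}
S_\delta(\tau)\le q_H(\delta,2\tau)\,S_0(\tau).
\end{equation}
Let $S^Q_\delta$ be the same sum with the class $Q$ deleted. The same argument gives
\[
S^Q_{\gamma_Q}(\tau)\le r_a(2\tau)S^Q_0(\tau)\le r_a(2\tau)S_0(\tau)\qquad\mbox{for } a\in Q.
\]
Hence for $\tau\le2t$
\[
S_0'(\tau)\le\sum_Q|Q|\,S^Q_{\gamma_Q}(\tau)\le S_0(\tau)\sum_ar_a(2\tau)\le\frac{160Np\tau}{\lambda^2}\,S_0(\tau).
\]
As $S_0(0)=1$, integration gives $S_0(2t)\le R$. For $\delta\ne0$, inequality~\eqref{harris} and Lemma~\ref{pinning} give $S_\delta(2t)\le8tR/\lambda$.
\end{proof}

To find a small value of $F'$ we use a test function of a kind familiar from sphere packing~\cite{yudin,ce}.

\begin{lemma}
\label{positive}
Let $Y$ be a random vector in $\R^K$ with finitely many values. If $\operatorname{Re}\E\,e^{i\langle\theta,Y\rangle}>0$ for all $\theta\in[-t,t]^K$, then $\|Y\|_2<\pi\sqrt K/t$ with positive probability.
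\end{lemma}

\begin{proof}
Let $\beta=\pi/t$ and $\psi(y)=\int_{-t/2}^{t/2}\cos(\beta\theta)e^{i\theta y}\,d\theta$. Then $\psi$ is real and $(\beta^2-y^2)\psi(y)=2\beta\cos(ty/2)$. Therefore
\[
g(y):=\bigl(K\beta^2-\|y\|_2^2\bigr)\prod_j\psi(y_j)^2=\sum_j2\beta\cos(ty_j/2)\,\psi(y_j)\prod_{l\ne j}\psi(y_l)^2
\]
is the Fourier transform of a nonzero positive measure on $[-t,t]^K$. So $\E\,g(Y)>0$, whereas $g(y)\le0$ for $\|y\|_2\ge\beta\sqrt K$.
\end{proof}

\begin{theorem}
\label{polynomial}
A $K$-system with $N=Kn$ has discrepancy $O\bigl(K^{9/14}n^{3/7}\sqrt{\ln4K}\bigr)$, with an absolute implied constant.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{pinning} with
\[
U=0,\qquad\lambda=\left(\frac{K^2}{n}\right)^{1/7},\qquad p=\left(\frac{\lambda^2}{40N}\right)^{1/3}\le\lambda.
\]
For uniform $u\in H^*$, each coordinate of the vector $m$ in~\eqref{split} is a sum of at most $4\lambda N$ independent signs. By Hoeffding's inequality we can fix $u$ with $\|m\|_\infty\le\sqrt{8\lambda N\ln4K}$.

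Let $t=p/4$ and $\theta\in[-t,t]^K$. Use Lemma~\ref{estimate} with $z_Q=i\langle\theta,c_Q\rangle$. Here $\Pi>0$ and $R=e^{1/2}<2$, so $\operatorname{Re}\E\,e^{i\langle\theta,F'\rangle}>0$. By Lemma~\ref{positive} some $y$ has $\|F'(y)\|_2<4\pi\sqrt K/p$. It remains to note that $\sqrt{\lambda N}$ and $\sqrt K/p$ are both $O(K^{9/14}n^{3/7})$.
\end{proof}

If $K=b(n,C\sqrt n)$, then Lemma~\ref{back} and Theorem~\ref{polynomial} give $K^9(\ln4K)^7=\Omega(C^{14}n)$. This is the lower bound in Theorem~\ref{main}~(ii).

\section{Upper bound in Theorem~\ref{main}~(ii)}
\label{upper}

In~\cite{bck} a Hadamard matrix is applied to a vector of signs, so that one column serves one coordinate. We apply it to a histogram of blocks of coordinates. Then one column serves about $\log_2n$ coordinates, and this is where the saving comes from.

Let $M=2^k$ and $B\le M/2$. For $x_1,\dots,x_B\in\F_2^k$ and $\xi\in\F_2^k$ put
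\[
T_\xi=\sum_{j=1}^B(-1)^{\xi\cdot x_j}.
\]

\begin{lemma}
\label{hadamard}
For all $x_1,\dots,x_B$ we have $\sum_{\xi\ne0}T_\xi^2\ge BM/2$. The vector $(T_\xi)$ takes at most $2^{B+M}$ different values.
\end{lemma}

\begin{proof}
Let $\nu(w)$ be the number of $j$ with $x_j=w$. The vector $(T_\xi)$ is the image of $\nu$ under the Hadamard matrix $\bigl((-1)^{\xi\cdot w}\bigr)$ of order $M$. Since $\nu$ is integer-valued, orthogonality gives
\[
\sum_\xi T_\xi^2=M\sum_w\nu(w)^2\ge M\sum_w\nu(w)=MB.
\]
Now subtract $T_0^2=B^2\le BM/2$. The number of possible $\nu$ is $\binom{B+M-1}{B}\le2^{B+M}$.
\end{proof}

Let $n$ be large, let $k$ be the least integer with $k2^{k-1}\ge n$, and let $B=\lfloor n/k\rfloor$. Then $B\le M/2$ and $M=O(n/\ln n)$. Split $x\in\F_2^n$ into blocks $x_1,\dots,x_B\in\F_2^k$ and fewer than $k$ remaining coordinates.

Take a basis $\xi_1,\dots,\xi_k$ of $\F_2^k$ and signs $\sigma_1,\dots,\sigma_k$. The linear forms $\xi_l\cdot x_j$, together with the remaining coordinates, define an invertible map $L$ on $\F_2^n$. For a suitable $v$, the quantity $n-2\wt(Lx+v)$ differs from $\sum_l\sigma_lT_{\xi_l}$ by less than $k$. Put $D=3C$. The corresponding ball of radius $n/2-C\sqrt n$ therefore contains $x$ whenever
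\begin{equation}
\label{covered}
\sum_{l=1}^k\sigma_lT_{\xi_l}\ge D\sqrt{Bk}.
\end{equation}
It remains to find $O(M)$ signed bases such that every $x$ satisfies~\eqref{covered} for one of them.

For each $\xi\ne0$ fix a basis with $\xi_1=\xi$, and take the four sign patterns with $\sigma_2=\dots=\sigma_k$. One of these patterns gives a sum of at least $|T_\xi|$. So $4M$ balls cover every $x$ for which $|T_\xi|\ge D\sqrt{Bk}$ for some $\xi\ne0$.

Now fix $x$ with $|T_\xi|<D\sqrt{Bk}$ for all $\xi\neq0$. For a uniform $\xi\ne0$ and a uniform sign $\sigma$, the variable $Y=\sigma T_\xi/\sqrt{Bk}$ is symmetric and satisfies $|Y|\le D$. By Lemma~\ref{hadamard} we have $\E\,Y^2\ge1/(2k)$. Let $\ell=\lceil20D^2\rceil$, and let $S$ be a sum of $\lfloor k/(2\ell)\rfloor$ independent copies of $Y$. Its variance $w$ is at least $1/(5\ell)$, and
\[
\E\,S^4\le3w^2+D^2w\le(3+5\ell D^2)w^2.
\]
By the Paley--Zygmund inequality and symmetry, $S\ge\sqrt w/2$ with probability at least some $p_0>0$ that depends only on $D$. So a sum of $\ell$ independent copies of $S$ is at least $\sqrt{\ell/20}\ge D$ with probability at least $p_0^\ell$.

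This sum involves at most $k/2$ random vectors $\xi$, and they are linearly independent with probability $1-o(1)$. If they are, complete them to a basis by a fixed rule and give the new vectors uniform random signs. Otherwise take any fixed signed basis. The new vectors contribute a nonnegative amount with conditional probability at least $1/2$. We obtain a random signed basis, whose distribution does not depend on $x$, and which satisfies~\eqref{covered} with probability at least $p_1=p_0^\ell/4$.

Take $\lceil2M/p_1\rceil$ independent signed bases of this kind. For a given vector $(T_\xi)$ they all fail with probability at most $e^{-2M}$, and by Lemma~\ref{hadamard} there are at most $2^{3M/2}<e^{2M}$ such vectors. Hence some choice works for all of them. Altogether we used $O_C(M)=O_C(n/\ln n)$ balls.

\section{Proof of Theorem~\ref{main}~(i)}
\label{constant}

By Lemma~\ref{back} it is enough to prove the following theorem.

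\begin{theorem}
\label{bounded}
For every $K$ there is an integer $D(K)$ such that every $K$-system has discrepancy at most $D(K)$.
\end{theorem}

Lemma~\ref{estimate} yields a local limit theorem in the directions of $\R^K$ where $F$ has variance of order $N$. The other directions involve few members, and we treat these members first, by induction. The danger is that the values chosen for them make the coefficients of many classes cancel. To prevent this we construct not one good point, but a well distributed random point.

From now on $K$ is fixed and $\|\cdot\|$ is the Euclidean norm. Theorem~\ref{bounded} is the case $W=0$, $h=0$, $\eps=1$ of the next lemma.

\begin{lemma}
\label{induction}
For every subspace $W\subset\R^K$, every $h\ge0$ and every $\eps\in(0,1]$ there is $s=s(W,h,\eps)$ with the following property. Take any $K$-system on a space $V$, a subspace $Z_0\subset V$ with $\dim Z_0\le h$, and $z_0\in Z_0^*$. Then there are a subspace $Z\supset Z_0$ with $\dim Z\le s$ and a random extension $x\in V^*$ of $z_0$ such that
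\begin{itemize}
\item[(a)] $\E\dist(F(x),W)^2\le s$;
\item[(b)] $\E\,\|F(x)\|^2\le sN$;
\item[(c)] $|\E\,x(\delta)|\le\eps$ for every $\delta\in V\setminus Z$.
\end{itemize}
\end{lemma}

We need three remarks. First, for a uniform extension of $u\in H^*$, formula~\eqref{split} and pairwise independence give
\begin{equation}
\label{second}
\E\dist(F,W)^2=\dist(m,W)^2+\sum_Q\dist(c_Q,W)^2
\end{equation}
for every subspace $W$, including $W=0$.

Second, call a subspace $Z$ \textit{reduced} if every $Z$-class has at most $2K$ members. Every $Z$ lies in a reduced subspace of dimension at most $2\dim Z$. Indeed, keep adding a vector from a class that is too large. After $j\ge1$ steps the subspace contains more than $2Kj$ members, so $j\le\dim Z$ by~\eqref{density}.

Third, the members in a subspace $U$ form a $K$-system on $U$; denote its function by $F_U$. Suppose that $U$ is reduced, and extend a random element of $U^*$ uniformly to some $U'\supset U$. Then $\E\,x(\delta)=0$ for $\delta\in U'\setminus U$, and by~\eqref{second}
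\begin{equation}
\label{extension}
\E\,\|F_{U'}\|^2\le\E\,\|F_U\|^2+2KN.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{induction}]
We use downward induction on $\dim W$. If $W=\R^K$, take $Z=Z_0$ and the uniform extension of $z_0$. By~\eqref{density} the subspace $Z_0$ and each of its classes have at most $K(h+1)$ members, so (b) follows from~\eqref{second}. Now let $W\ne\R^K$.

\medskip
\noindent\textit{Step 1. Constants.} Let $\mathcal T=\{\tau\in\mathbb Z^K \ | \ \|\tau\|_1\le2K\}$ and $T=|\mathcal T|$. For a reduced subspace, the coefficients of all classes lie in $\mathcal T$. Put
\[
c_0=\min_{\tau\in\mathcal T\setminus W}\dist(\tau,W)^2\le1,\qquad
\kappa_j=\frac{c_0}{32K^3T}\,(16KT)^{-j},\qquad\lambda=\frac{\kappa_T}{32K}.
\]
Choose $\alpha\in(0,1]$ such that for every $P\subset\mathcal T$
\begin{equation}
\label{alpha}
\kappa_T\sum_{\tau\in P}\langle\theta,\tau\rangle^2\ge4\alpha\|\theta\|^2\qquad\mbox{for all }\theta\in(W+\spn P)\cap W^\perp.
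\end{equation}
This is possible because there are finitely many sets $P$, and the left-hand side is positive for each such $\theta\neq0$. Put $\eps'=\eps\alpha^2\lambda^2/32$.

There are finitely many subspaces $W'=W+\spn P\ne W$ with $P\subset\mathcal T$, and the lemma holds for all of them. Let $g(h')$ be an integer that is at least $h'+1$ and at least $s(W',h',\eps')+1$ for all these $W'$. Put
\[
h_0=2h,\qquad h_{k+1}=2g(h_k),\qquad k_0=\lceil3K/\eps'\rceil,\qquad s_1=\max_{k\le k_0}g(h_k),
\]
\[
L^2=\frac{16(s_1+2K)}{\eps},\qquad c_1=\frac13\,\lambda^{K/2}e^{-L^2/(2\alpha)}.
\]
Finally, choose $p\in(0,\lambda]$ so small that $\eta=320p/\lambda^2$ satisfies $\eta\le\alpha/8$ and
\begin{equation}
\label{eta}
\int_{\R^d}e^{-\alpha\|\xi\|^2/4}\bigl(e^{\eta\|\xi\|^2}-1\bigr)\,d\xi\le c_1\qquad\mbox{for }1\le d\le K.
\end{equation}
All these numbers depend only on $W$, $h$ and $\eps$. So do the constants in the $O(\cdot)$ notation below, and the meaning of ``$N$ is large''.

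\medskip
\noindent\textit{Step 2. Discarding irrelevant members.} Enlarge $Z_0$ to a reduced subspace of dimension at most $2h$, and extend $z_0$ to it arbitrarily. Call a class \textit{active} if its coefficient is not in $W$. Let $M$ be the number of active $Z_0$-classes. There is a reduced subspace $V_1$ of dimension at most $2(2h+M)$ that contains $Z_0$ and all members of active classes. On extensions of $z_0$ we have $F-F_{V_1}\in W$. By~\eqref{extension} it is enough to treat the system on $V_1$ and then extend uniformly. So we assume that $V=V_1$, and hence $N\le2K(2h+M)$.

If $N$ is bounded by a constant, then so is $\dim V$, and we take $Z=V$ and any extension of $z_0$. Thus we may assume that $N$ is large. Then $M\ge N/(4K)$.

\medskip
\noindent\textit{Step 3. Popular coefficients.} Let $\pairs(Z)$ be the number of ordered pairs of members with $\gamma_a+\gamma_b\in Z$. This number is monotone in $Z$. If $Z$ is reduced and $\dim Z\le h_{k_0+1}$, then $\pairs(Z)\le2KN+(K\dim Z)^2\le3KN$. We claim that for some $k\le k_0$ there is a reduced $Z_1\supset Z_0$ with $\dim Z_1\le h_k$ such that
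\begin{equation}
\label{saturated}
\pairs(Z')\le\pairs(Z_1)+\eps'N\qquad\mbox{for all }Z'\supset Z_1\mbox{ with }\dim Z'\le g(h_k).
\end{equation}
Start with $Z_1=Z_0$ and $k=0$. If some $Z'$ violates~\eqref{saturated}, replace $Z_1$ by a reduced subspace of dimension at most $h_{k+1}$ containing $Z'$, and increase $k$ by one. Each replacement adds more than $\eps'N$ pairs, so there are at most $k_0$ of them. The claim is proved.

Average the right-hand side of~\eqref{second}, written for $Z_1$, over all extensions $z_1\in Z_1^*$ of $z_0$. The result is the right-hand side of~\eqref{second} for $Z_0$, which is at least $c_0M\ge c_0N/(4K)$. The term $\dist(m,W)^2$ is $O(1)$, and each class contributes at most $4K^2$. So we can fix $z_1$ for which there are at least $c_0N/(32K^3)=T\kappa_0N$ active $Z_1$-classes. Fix also the signs of the coefficients of the $Z_1$-classes.

For each $\tau\in\mathcal T$ count the $Z_1$-classes with coefficient $\tau$. Among the $T+1$ intervals $[\kappa_{j+1}N,\kappa_jN)$, $0\le j\le T$, there is one that contains none of these $T$ counts. Let $\kappa=\kappa_j$ for this interval. Call $\tau$ \textit{popular} if its count is at least $\kappa N$, and let $P$ be the set of popular vectors. Some popular vector is not in $W$, so
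\[
W'=W+\spn P\ne W.
\]
Let $E=W'\cap W^\perp$ and $d=\dim E\ge1$.

At most $T\kappa_{j+1}N=\kappa N/(16K)$ classes have unpopular coefficients. So there is a reduced subspace $U$ that contains $Z_1$ and all members of these classes, with
\[
\dim U\le2h_k+\frac{\kappa N}{8K}.
\]
On extensions of $z_1$ we have $F-F_U\in W'$. Apply the induction hypothesis to the system on $U$, with $W'$, $h_k$, $\eps'$, $Z_1$ and $z_1$. It gives a random element of $U^*$ extending $z_1$, and a subspace $Z$ with $Z_1\subset Z\subset U$ and $\dim Z\le g(h_k)-1$. This $Z$ will be the subspace required in the lemma.

\medskip
\noindent\textit{Step 4. The popular coefficients survive.} Let $H\supset U$ be given by Lemma~\ref{pinning} for our $\lambda$ and $p$. Extend the random element of $U^*$ uniformly to a random $u\in H^*$. Then
\begin{equation}
\label{unbiased}
|\E\,u(\delta)|\le\eps'\qquad\mbox{for all }\delta\in H\setminus Z.
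\end{equation}
Let $m$, $F'$ and $c_Q$ be as in~\eqref{split} for $H$ and $u$. Consider the matrix
\[
\Sigma=\sum_Qc_Qc_Q^{\mathsf T}=\sum_{(a,b)}c_ac_b^{\mathsf T}\,u(\gamma_a+\gamma_b),
\]
where the last sum is over the ordered pairs of members that lie in a common $H$-class. Write $\Sigma=\Sigma_1+\Delta$, where $\Sigma_1$ collects the pairs with $\gamma_a+\gamma_b\in Z_1$.

The matrix $\Sigma_1$ is the sum of $\tau\tau^{\mathsf T}$ over the coefficients $\tau$ of the $Z_1$-classes outside $H$. By~\eqref{density}, the number of members in $H$ is at most
\[
2Kh_k+\frac{\kappa N}{8}+4K\lambda N\le\frac{\kappa N}{2}.
\]
So each popular vector occurs in this sum at least $\kappa N/2$ times. By~\eqref{alpha} we have $\theta^{\mathsf T}\Sigma_1\theta\ge2\alpha N\|\theta\|^2$ for $\theta\in E$.

The matrix $\Delta$ is a sum over at most $N/\lambda$ pairs. Fix one of them, and let $\delta=\gamma_a+\gamma_b$. By~\eqref{saturated} with $Z'=Z+\spn\{\delta\}$, at most $\eps'N$ of these pairs have their sum in $\delta+Z$. For the other pairs we use~\eqref{unbiased}. Thus the Frobenius norm of $\Delta$ satisfies
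\[
\E\,\|\Delta\|^2\le\frac N\lambda\left(\eps'N+\eps'\frac N\lambda\right)\le\frac{\eps\alpha^2N^2}{16}.
\]
Also $m=F_H(u)$, so $\E\,\|m\|^2\le(s_1+2K)N$ by (b) for $U$ and by~\eqref{extension}.

Call $u$ \textit{good} if $\|\Delta\|\le\alpha N$ and $\|m\|\le L\sqrt N$. By Markov's inequality $u$ is good with probability at least $1-\eps/8$. For good $u$ we have
\begin{equation}
\label{covariance}
\theta^{\mathsf T}\Sigma\theta\ge\alpha N\|\theta\|^2\quad(\theta\in E),\qquad
\theta^{\mathsf T}\Sigma\theta\le\frac N\lambda\|\theta\|^2\quad(\theta\in\R^K).
\end{equation}
The second inequality holds because $\sum_Q|Q|^2\le N/\lambda$.

\medskip
\noindent\textit{Step 5. A local limit estimate.} Fix a good $u$. In this step the expectations are over a uniform extension $x=x_0y$ of $u$. Let $\theta\in E$ with $\|\theta\|\le p/8$, and let $\beta\in\R^K$ with $\|\beta\|\le N^{-1/2}$. Apply Lemma~\ref{estimate} with
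\[
z_Q=\langle\beta,c_Q\rangle+i\langle\theta,c_Q\rangle,\qquad t^2=\|\beta\|^2+\|\theta\|^2,
\]
so that $R=e^{\eta Nt^2}$. For real $a,b$ with $|a|,|b|\le1/4$ we have
\[
|\cosh(b+ia)|^2=1+\sinh^2b-\sin^2a\le e^{2b^2-a^2/2}.
\]
So~\eqref{covariance} gives $|\Pi|\le\exp\bigl(N\|\beta\|^2/\lambda-\alpha N\|\theta\|^2/4\bigr)$. Since $\eta\le\alpha/8$, we obtain
\begin{align}
\Bigl|\E\,e^{\langle\beta,F'\rangle+i\langle\theta,F'\rangle}\Bigr|&=O\bigl(e^{-\alpha N\|\theta\|^2/8}\bigr),\label{one}\\
\Bigl|\E\,x(\delta)\,e^{i\langle\theta,F'\rangle}\Bigr|&=O\bigl(\|\theta\|\,e^{-\alpha N\|\theta\|^2/8}\bigr)\qquad(\delta\notin H),\label{two}\\
\Bigl|\E\,e^{i\langle\theta,F'\rangle}-\prod_Q\cos\langle\theta,c_Q\rangle\Bigr|&\le e^{-\alpha N\|\theta\|^2/4}\bigl(e^{\eta N\|\theta\|^2}-1\bigr).\label{three}
\end{align}

Fix a smooth function $v$ on $E\cong\R^d$, supported in $\|\theta\|\le p/8$, with $v(0)=1$ and
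\[
w(f):=\int_Ev(\theta)\,e^{i\langle\theta,f\rangle}\,d\theta\ge0\qquad(f\in E).
\]
A normalized convolution square of an even bump function will do, and then $|v|\le1$. Let $F_E$ be the orthogonal projection of $F$ onto $E$. Substituting $\theta=\xi/\sqrt N$, we get
\[
N^{d/2}\,\E\,w(F_E)=\int_Ev\bigl(\xi/\sqrt N\bigr)\,e^{i\langle\xi,m\rangle/\sqrt N}\;\E\,e^{i\langle\xi,F'\rangle/\sqrt N}\,d\xi.
\]
Replace the last expectation by the product of cosines. By~\eqref{three} and~\eqref{eta} this changes the integral by at most $c_1$. On the support of $v$ the product of cosines is at most $e^{-\alpha\|\xi\|^2/4}$. For bounded $\xi$ it equals $\exp\bigl(-\xi^{\mathsf T}\Sigma\xi/(2N)+O(\|\xi\|^4/N)\bigr)$. So for large $N$ the new integral is within $c_1$ of
\[
\int_Ee^{i\langle\xi,m\rangle/\sqrt N}\,e^{-\xi^{\mathsf T}\Sigma\xi/(2N)}\,d\xi\ge\lambda^{d/2}e^{-L^2/(2\alpha)}\ge3c_1.
\]
Here we evaluated the Gaussian integral and used~\eqref{covariance} and $\|m\|\le L\sqrt N$. Hence
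\begin{equation}
\label{mass}
\E\,w(F_E)\ge c_1N^{-d/2}.
\end{equation}
The function $\|f\|^2w(f)$ has the same integral representation as $w$, with $v$ replaced by minus its Laplacian. Integrating~\eqref{one} for $\beta=0$ and for $\beta=\pm e_j/\sqrt N$, and integrating~\eqref{two}, we get for all $j\le K$ and $\delta\notin H$
\begin{equation}
\label{moments}
\begin{gathered}
\E\,\|F_E\|^2w(F_E)=O(N^{-d/2}),\qquad
\E\cosh\bigl(F'_j/\sqrt N\bigr)\,w(F_E)=O(N^{-d/2}),\\
\bigl|\E\,x(\delta)\,w(F_E)\bigr|=O\bigl(N^{-(d+1)/2}\bigr).
\end{gathered}
\end{equation}

\medskip
\noindent\textit{Step 6. The random point.} Choose $u$ as in Step 4, conditioned to be good. The conditioning changes each $\E\,u(\delta)$ by at most $\eps/4$, and it at most doubles the expectation of a nonnegative function. Then choose an extension $x$ of $u$ with probability proportional to $w(F_E(x))$. By~\eqref{mass} and~\eqref{moments}, this $x$ satisfies
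\[
\E\,\|F_E\|^2=O(1),\qquad\E\,\|F'\|^2=O(N),\qquad|\E\,x(\delta)|=O(N^{-1/2})\quad(\delta\notin H).
\]
Since $F-F_U\in W'$, we have
\[
\dist(F,W)^2=\|F_E\|^2+\dist(F_U,W')^2,
\]
and the last term has expectation at most $2s_1$. This proves (a). Property (b) follows from $F=m+F'$ and $\|m\|\le L\sqrt N$. For $\delta\in H\setminus Z$ we have $|\E\,x(\delta)|\le\eps'+\eps/4\le\eps$ by~\eqref{unbiased}. For $\delta\notin H$ we have $|\E\,x(\delta)|\le\eps$ because $N$ is large. This proves (c).
\end{proof}

Thus Theorem~\ref{main}~(i) holds with $s_0(K)=D(K)/2+1$.

\section{An additive application}
\label{application}

\begin{proof}[Proof of Theorem~\ref{additive}]
(i) Let $A_i$ be defined by $L_i$ and $v_i$, and let $D=D(K)$. Apply Theorem~\ref{bounded} to the system built from these data as in Lemma~\ref{back}. We get a point $x$ with $|n-2\wt(L_ix+v_i)|\le D$ for all $i$. This point lies in some $A_i$. Since $A_i$ is symmetric, $L_iA_i+v_i$ contains all vectors of some weight $r$ with $|n-2r|\le D$.

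Every vector of even weight at most $2\min(r,n-r)$ is a sum of two vectors of weight $r$, and $2\min(r,n-r)\ge n-D$. So $L_i(A_i+A_i)$ contains all vectors of even weight that vanish on the first $\min(D,n)$ coordinates. They form a subspace of codimension at most $D+1$.

(ii) Take any $v\in\F_2^n$. By Theorem~\ref{main}~(i), the $K$ balls and their $K$ translates by $v$ miss some point $x$. Then both $x$ and $x+v$ lie in $S$, so $v\in S+S$.
\end{proof}

\section{Discussion}

\paragraph{The exact order.} Theorem~\ref{main}~(ii) leaves a polynomial gap, so the request in~\cite{jk} for tight bounds is only partly met. We did not optimize the exponent $1/9$. We expect the upper bound $n/\ln n$ to be the correct order. The proof of Lemma~\ref{estimate} bounds all linear relations in absolute value, and a sharp result would probably have to use cancellation between them.

\paragraph{Spencer's theorem for several bases.} Suppose that $D(K)$ is chosen as small as possible. When all the bases coincide, Spencer's theorem bounds the discrepancy by $O(\sqrt K)$. Lemma~\ref{back} and the construction of Section~\ref{upper} give
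\[
D(K)=\Omega\bigl(\sqrt{K\ln K}\bigr),
\]
so that bound does not extend to different bases. On the other side, the iteration in Step~3 makes our upper bound for $D(K)$ enormous. Is $D(K)$ bounded by a polynomial in $K$?

\paragraph{Other sets.} Theorem~\ref{additive} concerns symmetric sets, and we make no claim about Green's question for arbitrary partitions. Natural next cases are weighted threshold sets in different bases, and Hamming balls over larger fields.

\end{document}
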